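\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Tilting shallow sections of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a hyperplane $H$ of $\mathbb{R}^d$ at a prescribed distance $t$ from the center of $[0,1]^d$, where $d\geq5$ and $\sqrt{d-2}/2<t<\sqrt{d}/2$. By a theorem of Pournin, the $(d-1)$-dimensional volume of $H\cap[0,1]^d$ is maximal exactly when $H$ is orthogonal to a diagonal of the hypercube. A short, self-contained proof is given here, which reduces the theorem to the convexity of one function of one variable.
\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

The largest hyperplane sections of the hypercube $[0,1]^d$ through its center were determined by Keith Ball \cite{Ball1986}. Vitali Milman asked what happens when the hyperplane $H$ is kept at a positive distance $t$ from the center instead (see \cite{KonigKoldobsky2011}). James Moody, Corey Stone, David Zach, and Artem Zvavitch \cite{MoodyStoneZachZvavitch2013} proved that, if $d\geq3$ and $\sqrt{d-1}/2<t<\sqrt{d}/2$, the largest sections are precisely those orthogonal to a diagonal of the hypercube. Hermann K{\"o}nig \cite{Konig2021} gave another proof of their result, and Lionel Pournin \cite{Pournin2023} extended it, when $d\geq5$, to the range
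\begin{equation}\label{eq.range}
\frac{\sqrt{d-2}}{2}<t<\frac{\sqrt{d}}{2}\mbox{.}
\end{equation}
The local maximality of these sections is known for smaller values of $t$ as well \cite{Konig2021,Pournin2024,PourninDeep}, but the proof in \cite{Pournin2023} appears to be the only one available for their global maximality throughout (\ref{eq.range}).

In that proof, the differentiability of the volume is derived from a Fourier integral, and the normal vectors with a zero coordinate are ruled out by comparing dimensions $d$ and $d-1$. Lagrange multipliers are then used twice, depending on whether $H$ cuts off a vertex or an edge. The second case requires three polynomial inequalities when $d\geq6$ and a different argument when $d=5$.

Here, all of these steps are replaced by a single one. If the coordinates of the unit normal vector of $H$ are non-negative and not all equal, then the volume increases under a small rotation that brings the smallest and the largest of them closer together. This follows from a change of variables and the sign of one second derivative. No distinction is made between vertices and edges, between zero and positive coordinates, or between dimensions, and no earlier result on hypercube sections is used.

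The idea of balancing two weights while preserving the sum of their squares is borrowed from work on Khinchin inequalities. Rafa{\l} Lata{\l}a and Krzysztof Oleszkiewicz \cite{LatalaOleszkiewicz1995} combined it with convexity in the squared variable in order to compare the moments of sums of uniform random variables (see also Albert Baernstein and Robert Culverhouse \cite{BaernsteinCulverhouse2002}). The change of variables is an elementary form of the link, through Archimedes' theorem, between such sums and sums of random points of the $2$-dimensional sphere, which was exploited by Hermann K{\"o}nig and Stanis{\l}aw Kwapie{\'n} \cite{KonigKwapien2001}. The observation made here is that, under (\ref{eq.range}), this method applies to the volume of the section itself.

The volume is computed in Section \ref{sec.volume} and the theorem is proven in Section \ref{sec.tilt}. Section \ref{sec.deeper}, which is not needed for that proof, shows that the same rotation also works for somewhat smaller values of $t$.

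\section{Volume formulae for shallow sections of the hypercube}\label{sec.volume}

Throughout, $d\geq5$ and $0<t<\sqrt{d}/2$, and $y_+$ stands for $\max\{y,0\}$. Given a unit vector $a$ in $[0,+\infty[^d$, denote
$$
b=\frac{1}{2}\sum_{i=1}^da_i-t\mbox{.}
$$
The hyperplane $H$ with equation $a\mathord{\cdot}x=b$ is at distance $t$ from the center of $[0,1]^d$, and it misses the hypercube when $b<0$. Let $V(a)$ be the $(d-1)$-dimensional volume of $H\cap[0,1]^d$. The symmetries of the hypercube permute the coordinates of normal vectors and change their signs. Up to these symmetries, every hyperplane at distance $t$ from the center that meets $[0,1]^d$ therefore arises from a vector in
$$
K=\left\{a\in\mathbb{S}^{d-1}:0\leq{a_1}\leq\cdots\leq{a_d},\ b\geq0\right\}\!\mbox{.}
$$
This set is compact, and it contains the vector whose coordinates are all $1/\sqrt{d}$. Further denote
$$
k=2t-\sum_{i=2}^{d-1}a_i\mbox{,}\qquad s=a_1^2+a_d^2\mbox{,}\qquad z=2a_1a_d\mbox{,}
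$$
so that
\begin{equation}\label{eq.b}
2b=a_1+a_d-k=\sqrt{s+z}-k\mbox{.}
\end{equation}

The lower bound on $t$ is only used through the following statement.

\begin{prop}\label{prop.shallow}
If (\ref{eq.range}) holds and $a$ belongs to $K$, then $k>0$ and
\begin{equation}\label{eq.shallow}
0\leq{b}<\min\{a_2,\ldots,a_d\}\mbox{.}
\end{equation}
\end{prop}
\begin{proof}
By the Cauchy--Schwarz inequality, any $d-2$ coordinates of $a$ sum to at most $\sqrt{d-2}$, which is less than $2t$. Hence $k>0$ and $2b<a_1+a_2\leq2a_2$.
\end{proof}

The next formula is a special case, in integral form, of a known one \cite{BarrowSmith1979,Pournin2023}. It is just as quick to prove it directly.

\begin{lem}\label{lem.volume}
If (\ref{eq.shallow}) holds, then
\begin{equation}\label{eq.volume}
V(a)=\frac{1}{(d-2)!\,a_2\cdots{a_d}}\int_0^1(b-a_1x)_+^{d-2}\,dx\mbox{.}
\end{equation}
\end{lem}
\begin{proof}
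By (\ref{eq.shallow}), a point $x$ of $H$ with non-negative coordinates automatically satisfies $x_i\leq1$ for all $i\geq2$. Deleting the last coordinate therefore maps $H\cap[0,1]^d$ onto the set of the points in $[0,1]\times[0,+\infty[^{d-2}$ such that
$$
a_2x_2+\cdots+a_{d-1}x_{d-1}\leq{b-a_1x_1}\mbox{,}
$$
and this projection multiplies the volume by $a_d$. For fixed $x_1$, the above set is a possibly empty simplex, of volume $(b-a_1x_1)_+^{d-2}/((d-2)!\,a_2\cdots{a_{d-1}})$. Integrating with respect to $x_1$ gives the result.
\end{proof}

When $k>0$, define a function $\psi$ on $\mathbb{R}$ by $\psi(u)=0$ if $u\leq{k^2}$ and
$$
\psi(u)=\frac{(\sqrt{u}-k)^{d-2}}{\sqrt{u}}
$$
otherwise. Note that this function does not depend on $a_1$ or $a_d$.

\begin{lem}\label{lem.average}
If (\ref{eq.shallow}) holds, $k>0$, and $a_1\leq{a_d}$, then
\begin{equation}\label{eq.average}
V(a)=\frac{1}{2^{d-1}(d-2)!\,a_2\cdots{a_{d-1}}}\int_{-1}^1\psi(s+zw)\,dw\mbox{.}
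\end{equation}
\end{lem}
\begin{proof}
For $x$ in $[0,1]$, put
$$
r=a_1+a_d-2a_1x\qquad\mbox{and}\qquad w=1-2x-\frac{2a_1}{a_d}x(1-x)\mbox{.}
$$
Then $r\geq0$, $r^2=s+zw$, and $dw/dx=-2r/a_d$, while $w$ goes from $1$ to $-1$. Since $2(b-a_1x)=r-k$ by (\ref{eq.b}), the integral in (\ref{eq.volume}) is equal to
\[
\frac{1}{2^{d-2}}\int_0^1\psi(r^2)\,r\,dx=\frac{a_d}{2^{d-1}}\int_{-1}^1\psi(s+zw)\,dw\mbox{.}\qedhere
\]
\end{proof}

\section{Tilting the sections of the hypercube}\label{sec.tilt}

When $a$ is rotated in the plane of its first and last coordinates, only $z$ changes in the right-hand side of (\ref{eq.average}). That right-hand side is proportional to the mean of $\psi$ over $[s-z,s+z]$, which grows with $z$ because $\psi$ is convex.

\begin{lem}\label{lem.convex}
Fix $s$ and a positive number $k$. The function
$$
F(z)=\int_{-1}^1\psi(s+zw)\,dw
$$
is differentiable, and $F'(z)>0$ whenever $z>0$ and $s+z>k^2$.
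\end{lem}
\begin{proof}
If $u>k^2$ then, writing $r=\sqrt{u}$,
\begin{align*}
\psi'(u)&=\frac{(r-k)^{d-3}}{2r^3}\bigl((d-3)r+k\bigr)\mbox{,}\\
\psi''(u)&=\frac{(r-k)^{d-4}}{4r^5}\bigl((d-3)(d-5)r^2+3(d-4)kr+3k^2\bigr)\mbox{.}
\end{align*}
The latter quantity is positive since $d\geq5$ and $k>0$. Hence, $\psi$ has a continuous derivative on $\mathbb{R}$ that vanishes up to $k^2$ and is strictly increasing from there on. Now
\begin{equation}\label{eq.derivative}
F'(z)=\int_0^1w\bigl(\psi'(s+zw)-\psi'(s-zw)\bigr)dw\mbox{.}
\end{equation}
If $z>0$ and $s+z>k^2$, this integrand is continuous, non-negative, and positive at $w=1$.
\end{proof}

The main theorem of \cite{Pournin2023} follows.

\begin{thm}\label{thm.main}
Let $d\geq5$ and $\sqrt{d-2}/2<t<\sqrt{d}/2$. Every hyperplane $H$ at distance $t$ from the center of $[0,1]^d$ satisfies
$$
\mathrm{vol}_{d-1}\bigl(H\cap[0,1]^d\bigr)\leq\frac{d^{d/2}}{(d-1)!}\left(\frac{\sqrt{d}}{2}-t\right)^{\!d-1}\mbox{,}
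$$
and equality holds precisely when $H$ is orthogonal to a diagonal of $[0,1]^d$.
\end{thm}
\begin{proof}
By Proposition \ref{prop.shallow} and Lemma \ref{lem.volume}, $V$ is continuous on the compact set $K$. Let $a$ be any vector at which it attains its maximum on $K$. By symmetry, no hyperplane at distance $t$ from the center cuts a section larger than $V(a)$.

Suppose that $a_1<a_d$. Build a unit vector $a'$ from $a$ by slightly increasing $a_1$ and decreasing $a_d$, in such a way that $s$ is preserved. This leaves $k$ unchanged. It increases $z$, because $z^2=s^2-(a_d^2-a_1^2)^2$, and therefore it also increases $b$, by (\ref{eq.b}). If the change is small enough, then (\ref{eq.shallow}) and the inequality $a_1<a_d$ persist, so that (\ref{eq.average}) is valid at both $a$ and $a'$. Moreover, $s+z=(k+2b)^2\geq{k^2}$ at $a$. Lemma~\ref{lem.convex} thus yields $V(a')>V(a)$, a contradiction.

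Hence $a_1=a_d$, and all the coordinates of $a$ are equal to $1/\sqrt{d}$. The largest sections are therefore exactly those orthogonal to a diagonal. For this vector, $b=\sqrt{d}/2-t$ is less than $a_1=a_2$, and (\ref{eq.volume}) evaluates to $d^{d/2}b^{d-1}/(d-1)!$.
\end{proof}

\section{Cutting deeper into the hypercube}\label{sec.deeper}

The case when $t$ is only assumed to exceed $\sqrt{d-3}/2$ is discussed and left open at the end of \cite{Pournin2023}, one obstacle being that $H$ can then split the vertices of the hypercube in more ways. The above argument does not enumerate these splittings, and a variant of it settles that case for all $d\geq8$.

\begin{thm}\label{thm.deeper}
The conclusion of Theorem \ref{thm.main} also holds when $d\geq7$ and
$$
\frac{1}{2}\sqrt{d-4+\frac{4}{d-4}}<t<\frac{\sqrt{d}}{2}\mbox{.}
$$
\end{thm}
\begin{proof}
Let $a$ belong to $K$. The lower bound on $t$ is the distance from the center of $[0,1]^d$ to the point $p$ whose first $d-4$ coordinates are $1/(d-4)$ and whose other coordinates vanish. Hence $b<a\mathord{\cdot}p\leq{a_{d-4}}$, and
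\begin{equation}\label{eq.five}
0\leq{b}<\min\{a_{d-4},\ldots,a_d\}\mbox{.}
\end{equation}

Whenever (\ref{eq.five}) holds, the constraints $x_i\leq1$ with $d-4\leq{i}\leq{d-1}$ can be dropped. Deleting $x_{d-1}$ and arguing as in Lemma \ref{lem.volume} gives
$$
V(a)=\frac{1}{6a_{d-4}\cdots{a_{d-1}}}\int_{[0,1]^{d-4}}\Biggl(b-a_dx_d-\sum_{i=1}^{d-5}a_ix_i\Biggr)_{\!\!+}^{\!3}dx_1\cdots{dx_{d-5}}\,dx_d\mbox{.}
$$
In particular, $V$ is continuous on $K$. Assuming that $a_1\leq{a_d}$, fix $x_2,\ldots,x_{d-5}$ and put $r=a_1+a_d-2a_1x_1$ and $h=k+2(a_2x_2+\cdots+a_{d-5}x_{d-5})$. The integral with respect to $x_d$ is
$$
\frac{(r-h)_+^4-(r-2a_d-h)_+^4}{64a_d}\mbox{.}
$$
Replacing $x_1$ by $1-x_1$ in the second term turns $r-2a_d$ into $-r$. By the change of variables from Lemma \ref{lem.average}, the integral with respect to both $x_1$ and $x_d$ is then
\begin{equation}\label{eq.phi}
\frac{1}{128}\int_{-1}^1\varphi(s+zw)\,dw\mbox{,}\quad\mbox{where}\quad\varphi(u)=\frac{(\sqrt{u}-h)_+^4-(-\sqrt{u}-h)_+^4}{\sqrt{u}}\mbox{.}
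\end{equation}

The function $\varphi$ extends to a continuously differentiable function on $[0,+\infty[$. On $[0,h^2]$, it is the affine function $8(-h)_+(u+h^2)$, and beyond $h^2$ its second derivative is $3(u-h^2)^2/(4u^{5/2})$, which is positive. As in (\ref{eq.derivative}), the derivative of the integral (\ref{eq.phi}) with respect to $z$ is therefore non-negative when $0<z<s$, and positive if in addition $s+z>h^2$.

Now assume that $a$ maximizes $V$ on $K$ and that $a_1<a_d$. Build $a'$ as in the proof of Theorem \ref{thm.main}, close enough to $a$ for (\ref{eq.five}) and the inequality $a_1<a_d$ to persist. Passing from $a$ to $a'$ preserves $h$, and does not decrease (\ref{eq.phi}) for any $x_2,\ldots,x_{d-5}$. When these variables all vanish, $h=a_1+a_d-2b$, so that $h^2\leq{s+z}$ at $a$ by (\ref{eq.five}). The integral (\ref{eq.phi}) then strictly increases and, by continuity, it also does for nearby values of these variables. Hence $V(a')>V(a)$, a contradiction. It follows that all the coordinates of $a$ coincide. By (\ref{eq.five}), they are greater than $b$, and Lemma \ref{lem.volume} provides the value of $V(a)$ as before.
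\end{proof}

\end{document}
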